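\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{On the Index of Minimal Surfaces of Finite Total Curvature in $\HH^2\times\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all combinations of genus, number of ends and Morse index that occur for complete embedded minimal surfaces of finite total curvature in $\HH^2\times\RR$. Index zero forces the surface to be a disk, and there is no other restriction. In particular, every genus and every number of ends occurs with index one. Thus neither the L\'opez--Ros classification of index one surfaces in $\RR^3$ nor the Euclidean lower bounds for the index in terms of topology carry over to this space. The examples are obtained by joining ideal Scherk graphs, and their index is computed from the Jacobi field of vertical translation and a positive Green's function.
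\end{abstract}

\section{Introduction}

Hauswirth and Rosenberg \cite{HR} discovered that complete minimal surfaces of finite total curvature in $\HH^2\times\RR$ have a structure theory much like the one in $\RR^3$. They are conformally punctured compact Riemann surfaces, and their total curvature is an integer multiple of $2\pi$. The known examples include the ideal Scherk graphs \cite{CR}, the $k$-noids \cite{MoR}, \cite{P}, the twisted Scherk surfaces \cite{PR}, and surfaces of positive genus \cite{MMR}, \cite{CaM}.

In $\RR^3$, finite total curvature is equivalent to finite index \cite{FC}, and the index controls the topology. L\'opez and Ros \cite{LR} proved that the catenoid and Enneper's surface are the only complete orientable examples of index one. After work of Grigor'yan, Netrusov and Yau \cite{GNY} and of Ros \cite{R}, Chodosh and Maximo \cite{CM} showed that a surface of genus $g$ with $n$ ends satisfies
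\[ \Ind(M)\ \ge\ \tfrac13\,(2g+4n-5), \]
and that index two does not occur for orientable surfaces.

Much less is known in $\HH^2\times\RR$. B\'erard and Sa Earp \cite{BS} proved that finite total curvature implies finite index, and that the converse fails. Without a curvature assumption the index says nothing about topology, since Coskunuzer \cite{Co} constructed area minimizing surfaces of every topological type. (The question of which types occur with finite total curvature is also raised in \cite{Co}.) But a stable surface of finite total curvature is a disk (Proposition 2.1). This leaves the problem of whether, within the class of finite total curvature, the index bounds the genus or the number of ends. We know of no earlier result in either direction.

Here we solve this problem. We show that {\em for all integers $g\ge0$, $n\ge1$ and $I\ge1$ there is a properly embedded minimal surface in $\HH^2\times\RR$ with finite total curvature, genus $g$, $n$ ends and index exactly $I$} (Theorem 6.1).

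The surfaces are made by placing ideal Scherk graphs at very different heights and joining them along nearly vertical walls (section 4). As in the gluing of horizontal catenoids by Mart\'{\i}n, Mazzeo and Rodr\'{\i}guez \cite{MMR}, the analysis rests on the invertibility of the Jacobi operator $\Delta-1$ of a vertical plane. Each graph contributes one eigenvalue close to zero, and the index depends on the signs of these eigenvalues.

To find the signs we use the vertical component $\nu$ of the unit normal. Jacobi fields that come from Killing fields were used to estimate the index by Choe \cite{Cho} in $\RR^3$, and by de Lima and Rossman \cite{LiR} in $\HH^3$. In our setting $\nu$ gives an exact formula: the index equals that of a quadratic form
\[ \iint \pm\, G(x,y)\,\big(a(x)-a(y)\big)^2\,d\mu(x)\,d\mu(y), \]
where $G$ is a positive Green's function and the sign is that of $\nu(x)\nu(y)$ (Lemma 5.2). Since $G$ decays exponentially, the index can be read off from the distances between the graphs (Proposition 5.1). Three graphs, on which $\nu$ has signs $+,-,+$, suffice to produce any topology. To obtain index one, we connect the two outer graphs by a chain of four more, placed far out in a cusp of the middle graph (section 6).

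\section{Definition of index}

Let $M$ be a complete, connected, two-sided minimal surface in $\HH^2\times\RR$, with unit normal $N$ and second fundamental form $A$. Let $t$ be the height coordinate and put $\nu=\langle N,\partial_t\rangle$. With $\Delta=\mathrm{div}\,\nabla$, the Jacobi operator and the second variation of area are
\[ L=\Delta+q,\qquad q=|A|^2+\nu^2-1,\qquad Q(\phi)=\int_M|\nabla\phi|^2-q\phi^2 . \]
The index $\Ind(M)$ is the largest dimension of a subspace of $C_0^\infty(M)$ on which $Q$ is negative definite. When $q$ is bounded, it is the dimension of the negative spectral subspace of $-L$ in $L^2(M)$. We have the standard identities
\begin{equation}\label{basic}
L\nu=0,\qquad K=-\nu^2-\tfrac12|A|^2,\qquad |\nabla\nu|^2=\tfrac12(1-\nu^2)|A|^2 ,
\end{equation}
where $K$ is the Gaussian curvature. Finite total curvature means $\int_M|K|<\infty$.

\begin{proposition}
If $M$ has finite total curvature and index zero, then $M$ is a disk.
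\end{proposition}

\begin{proof}
By (\ref{basic}), $\nu\in L^2$. For the usual exhausting cutoff functions $\zeta$ we therefore have $Q(\zeta|\nu|)=\int\nu^2|\nabla\zeta|^2\to0$. Since $Q\ge0$, the Cauchy--Schwarz inequality gives $L|\nu|=0$ weakly. So either $\nu\equiv0$ and $M$ is a vertical plane, or $\nu$ never vanishes. In the second case $M$ is a graph over a domain bounded by complete geodesics \cite{MaR}, and such a domain is convex.
\end{proof}

We will use the following consequence of the Omori--Yau maximum principle, valid on complete surfaces of bounded curvature:
\begin{equation}\label{mp}
\text{if $\phi$ is bounded and $\Delta\phi\ge\phi/2$ wherever $\phi>0$, then $\phi\le0$.}
\end{equation}

\section{Ideal Scherk graphs}

By a {\em polygon} we mean a convex ideal polygon $D\subset\HH^2$ with an even number of sides, labelled alternately {\em even} and {\em odd}. In the disk model, we give the geodesic with endpoints $p,p'$ the {\em cost} $2\log|p-p'|$. Up to an additive constant, this is its length outside small horodisks of equal Euclidean size. The cost of a set of geodesics is the sum of their costs. Put
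\[ \Theta(D)=\text{cost(even sides)}-\text{cost(odd sides)}. \]
Let one vertex move along the circle from its neighbor across the even side to its neighbor across the odd side. Then $\Theta$ increases from $-\infty$ to $+\infty$, with nonzero derivative.

A {\em matching} of $D$ is a pairing of all its vertices by disjoint geodesics. We call $D$ {\em admissible} if exactly two matchings have least cost, namely the even sides and the odd sides. Regular polygons are admissible. A {\em square} is a quadrilateral with $\Theta=0$, that is, one congruent to the regular quadrilateral.

\begin{lemma}
An admissible polygon carries a minimal graph with boundary values $+\infty$ on the even sides and $-\infty$ on the odd sides, and one with the opposite values.
\end{lemma}

\begin{proof}
By the Jenkins--Serrin theorem of Collin and Rosenberg \cite{CR}, the graph exists under two conditions. The first is $\Theta(D)=0$. The second is that, for each inscribed ideal polygon $D'\neq D$, the even sides of $D$ lying on $\partial D'$ make up less than half of the perimeter of $D'$, and likewise the odd sides. Here lengths are measured outside sufficiently small horodisks.

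If fewer than half of the sides of $D'$ are even sides of $D$, the inequality holds once the horodisks are small. Otherwise these sides alternate along $\partial D'$. Exchanging them for the other sides of $D'$ turns the even matching into a third matching. Its cost is strictly larger, and this is the required inequality. The odd sides are treated in the same way.
\end{proof}

We call these surfaces {\em Scherk graphs}, and speak of the $+$ sides and $-$ sides of $D$. The next lemma is a variant of the way polygons are enlarged in \cite{CR}.

\begin{lemma}[Splitting a vertex]
Let $D$ be admissible. Let $D^-$ and $D^+$ be sufficiently close to $D$, and suppose that they differ in just one vertex, called $v^-$ and $v^+$ respectively. If $\Theta(D^-)<0<\Theta(D^+)$, there is a point $w$ between $v^-$ and $v^+$ such that using all three vertices $v^-,w,v^+$ gives an admissible polygon. Its side $v^-w$ is odd and its side $wv^+$ is even.
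\end{lemma}

\begin{proof}
Choose $w$ so that the new polygon has $\Theta=0$. A matching that contains $wv^+$ consists of this side and a matching of $D^-$. As $D^-$ is close to $D$ and $\Theta(D^-)<0$, the even matching is the only cheapest one of this kind. Similarly, the odd matching is the only cheapest one that contains $v^-w$.

No matching contains $v^-v^+$, since that would isolate $w$. So the remaining matchings contain no short chord, and their cost is bounded below. The common cost of the even and odd matchings tends to $-\infty$ as $D^\pm\to D$.
\end{proof}

A {\em horizontal graph} is a normal graph over part of a vertical plane $e\times\RR$, where $e$ is a geodesic.

\begin{lemma}
A Scherk graph $S$ over $D$ is properly embedded and has bounded geometry. Moreover:
\begin{itemize}
\item Far enough out in a cusp of $D$, it is a single horizontal graph over a vertical half-plane above either side of the cusp. The graphing function tends to zero with all derivatives toward the vertex, uniformly in $t$.
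\item For large $T$, the set $S\cap\{\pm t>T\}$ consists of one horizontal graph over $e\times\{\pm t>T\}$ for each $\pm$ side $e$. The graphing functions tend to zero with all derivatives as $|t|\to\infty$, uniformly along $e$.
\end{itemize}
\end{lemma}

\begin{proof}
The infinite boundary values make $S$ proper. It is stable because $\nu>0$, so $A$ and its derivatives are bounded \cite{RST}.

Take a divergent sequence in $S$. After passing to a subsequence, either its projection tends to a vertex, or its projection stays bounded and $t\to\pm\infty$. In both cases intrinsic balls of fixed radius lie within distance $o(1)$ of a plane $e\times\RR$, where $e$ is a side of the cusp or a $\pm$ side, respectively. By the curvature bounds, the convergence is smooth.

In these regions the geodesics orthogonal to $e\times\RR$ are therefore transverse to $S$. So the function defining $S$ is strictly monotone along them, and takes each relevant value exactly once.
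\end{proof}

\begin{lemma}
Let $S$ be a Scherk graph with its upward normal.
\begin{itemize}
\item[(a)] $\nu\in L^1(S)$, and $\int_S\nu\,Lu=0$ whenever $u$ is bounded in $C^2$.
\item[(b)] Every bounded solution of $Lu=0$ is a multiple of $\nu$.
\item[(c)] If $0\le\chi\in C_0^\infty(S)$ and $\chi\not\equiv0$, the spectrum of $-L+\chi$ has a positive lower bound.
\end{itemize}
\end{lemma}

\begin{proof}
The integral of $\nu$ is the area of $D$, and $|\nabla\nu|\le C\nu$ by Harnack's inequality. Green's formula with cutoff functions now gives (a).

By Lemma 3.3, $q\to-1$ at infinity. Choose a compact set outside which $q\le-1/2$, and let $b$ be the maximum of $u/\nu$ on it. By (\ref{mp}), $u-b\nu\le0$ on $S$. This function has a zero, so it vanishes identically, which proves (b).

Finally, $-L\ge0$, and the essential spectrum of $-L+\chi$ lies in $[1,\infty)$. A null eigenfunction of $-L+\chi$ would vanish where $\chi>0$, hence everywhere. This proves (c).
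\end{proof}

We also need approximately minimal graphs over polygons $D'$ close to an admissible $D$. Choose diffeomorphisms $\Psi_{D'}:D\to D'$ that are smooth up to the sides, depend smoothly on the vertices of $D'$, and satisfy $\Psi_D=\mathrm{id}$. Since any two cusps are congruent, we may take $\Psi_{D'}$ to be an isometry in each cusp.

Then $S'=(\Psi_{D'}\times\mathrm{id})(S)$ is a graph over $D'$, and Lemma 3.3 holds for it uniformly in $D'$. Its mean curvature $H$ is bounded in $C^1$ by a constant times the displacement of the vertices. If $S'$ is the graph of $f$, then $2H$ is the divergence of $\nabla f/\sqrt{1+|\nabla f|^2}$. This vector field is bounded, and on the $\pm$ sides it equals $\pm$ the outer conormal. Hence
\begin{equation}\label{flux}
\int_{S'}2H\nu=\pm\,\Theta(D'),
\end{equation}
with the sign depending on whether the even sides are the $+$ sides.

\section{Showing that a stack of graphs can be made minimal}

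From now on $h$ is a large parameter, and $c,C$ denote positive constants independent of $h$.

\begin{definition}
A {\em stack} consists of polygons $D_1,\dots,D_m$ with sides marked alternately $+$ and $-$, and heights $t_1<\dots<t_m$. They depend on $h$, with fixed combinatorics, and satisfy the following conditions.
\begin{itemize}
\item[(S1)] As $h\to\infty$, we have $t_{i+1}-t_i\to\infty$. After an isometry of $\HH^2$ depending on $i$ and $h$, the polygon $D_i$ converges to an admissible polygon $D_i^0$.
\item[(S2)] Some sides are grouped into disjoint {\em pairs}. A pair is a $+$ side of $D_i$ and a $-$ side of $D_j$, with $i<j$, which are the same geodesic. The pairs connect all the polygons. The other sides are called {\em free}.
\item[(S3)] Each $D_i$ has a chosen {\em movable vertex}, at which both sides are free. For small $s\in\RR^m$, we obtain $D_i(s)$ by moving this vertex by the angle $s_i$, measured after the isometry in (S1).
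\end{itemize}
A pair along $e$ defines the {\em wall} $e\times(t_i,t_j)$. A free $+$ side $e$ of $D_i(s)$ defines the wall $e\times(t_i,\infty)$, and a free $-$ side defines the wall $e\times(-\infty,t_i)$.
\begin{itemize}
\item[(S4)] There is $d_0>0$ such that, for all large $h$ and small $s$, if the open height interval of a wall over $e$ contains $t_i$, then $\mathrm{dist}(e,D_i(s))\ge d_0$.
\end{itemize}
\end{definition}

Let $S_i^0$ be a Scherk graph over $D_i^0$ with the given signs. Fix on it a function $\chi_i$ as in Lemma 3.4(c). Deform $S_i^0$ as in section 3 and undo the isometry, obtaining a graph over $D_i(s)$. Raise this graph by $t_i$ and call it $S_i$. We transplant $\chi_i$ to $S_i$, and call the intrinsic $R$-neighborhood of its support the {\em $R$-core} of $S_i$.

For a pair along $e$, both $S_i$ and $S_j$ contain a horizontal graph over the strip $e\times[\bar t-1,\bar t+1]$, where $\bar t=(t_i+t_j)/2$. Discard the sheet of $S_i$ above this strip and the sheet of $S_j$ below it. On the strip, interpolate between the two graphs with a fixed cutoff function of $t-\bar t$. Doing this for every pair gives a complete connected surface $M(h,s)$.

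Topologically, $M(h,s)$ is the interior of the compact surface obtained from the closed polygons by identifying paired sides. The corners at a vertex never close up into a cycle, because heights increase across $+$ sides. Thus
\begin{equation}\label{top}
\begin{aligned}
\text{Euler characteristic}&=m-\#\{\text{pairs}\},\\
\#\{\text{ends}\}&=\#\{\text{cycles of free sides}\}.
\end{aligned}
\end{equation}

\begin{lemma}
For large $h$ and small $s$, the surface $M(h,s)$ is properly embedded. It has uniformly bounded geometry and an embedded tubular neighborhood of uniform width. Its mean curvature satisfies $\|H\|_{C^1}\le C|s|+o(1)$ as $h\to\infty$.

Outside the $R$-cores it is locally as close to a vertical plane as we wish, if $R$ and $h$ are large. For fixed $h$, it is locally asymptotic to vertical planes at infinity.
\end{lemma}

\begin{proof}
All statements except embeddedness and the tubular neighborhood follow from Lemma 3.3. That lemma also gives each $S_i$ a tubular neighborhood of uniform width.

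Fix a large $T$. In the slab $|t-t_i|\le T$, the surface consists of part of $S_i\subset D_i(s)\times\RR$ and of small horizontal graphs over the walls that pass the level $t_i$. These are uniformly separated from $S_i$ by (S4). Outside the slabs there are only small graphs over walls. So it remains to separate two walls whose height intervals overlap.

The overlap has a finite endpoint $t_i$. If both walls end there, they lie over two sides of $D_i(s)$ with the same sign, and these are uniformly separated by (S1). Otherwise one wall lies over a side of $D_i(s)$ and the other passes the level $t_i$, so (S4) applies.
\end{proof}

In particular $M(h,s)$ is two-sided. Let $L$ be its Jacobi operator, given by the formula in section 2. We use the unweighted spaces $C^{k,\alpha}$ of bounded functions, with $0<\alpha<1$.

\begin{lemma}
For large $h$, small $s$ and $f\in C^{0,\alpha}$, there is a unique $(u,b)\in C^{2,\alpha}\times\RR^m$ with
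\[ Lu=f+\sum_i b_i\chi_i,\qquad \int u\chi_i=0\quad(1\le i\le m). \]
It satisfies $\|u\|_{2,\alpha}+|b|\le C\|f\|_{0,\alpha}$.
\end{lemma}

\begin{proof}
The operator $\Delta-1:C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and $q+1$ decays at infinity together with its gradient. So the problem is Fredholm of index zero, and we need only prove the estimate.

If it fails, the Schauder estimates give a sequence with $h\to\infty$, $s\to0$, $f\to0$ and $\sup|u|+|b|=1$. On $S_i^0$ we obtain a bounded limit with $Lu=b_i\chi_i$ and $\int u\chi_i=0$. Lemma 3.4(a) gives $b_i=0$, and then Lemma 3.4(b) gives $u=0$. Hence points where $|u|\ge1/2$ exist and leave every core. Around them we obtain a nonzero bounded solution of $\Delta u=u$ on a flat plane. This contradicts (\ref{mp}).
\end{proof}

\begin{proposition}
For every stack and all large $h$ there are $s$ and $u$, with $s\to0$ and $\|u\|_{2,\alpha}\to0$ as $h\to\infty$, such that the normal graph $M_h$ of $u$ over $M(h,s)$ is minimal. The surface $M_h$ is properly embedded and has finite total curvature. All its bounded Jacobi fields, including $\nu$, belong to $L^2$.
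\end{proposition}

\begin{proof}
Twice the mean curvature of the normal graph of a small function $u$ is $2H+Lu+E(u)$. Bounded geometry gives $E(0)=0$ and
\[ \|E(u)-E(u')\|_{0,\alpha}\le C\big(\|u\|_{2,\alpha}+\|u'\|_{2,\alpha}\big)\|u-u'\|_{2,\alpha}. \]
By Lemma 4.2 and the contraction principle, the problem
\begin{equation}\label{ls}
2H+Lu+E(u)=\sum_i b_i\chi_i,\qquad \int u\chi_i=0
\end{equation}
has a unique solution with $u$ in a fixed small ball. It satisfies $\|u\|_{2,\alpha}+|b|\le C|s|+o(1)$. For fixed $h$, uniqueness and local compactness show that $b$ is continuous in $s$.

Let $h\to\infty$ while $s$ tends to a small limit, again called $s$. Pass to a subsequential limit of (\ref{ls}) on the $i$th graph, oriented upward, and pull it back to $S_i^0$. We get $2H+L^0u=b_i\chi_i+O(|s|^2)$ uniformly on $S_i^0$, where $L^0$ is the Jacobi operator of $S_i^0$. Multiply by the function $\nu$ of $S_i^0$ and integrate. The measure $\nu\,dA$ is the area measure of the polygon, so the deformation changes it by a factor $1+O(|s|)$. Lemma 3.4(a) and (\ref{flux}) give
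\[ b_i\int_{S_i^0}\chi_i\nu=\pm\,\Theta(D_i^0(s))+O(|s|^2)=\kappa_is_i+O(|s|^2),\qquad \kappa_i\neq0 . \]
So for each small $\delta>0$ and all $h\ge h(\delta)$, the function $b_i$ has opposite signs on the faces $s_i=\pm\delta$ of the cube $[-\delta,\delta]^m$. By the Poincar\'e--Miranda theorem, $b$ has a zero in the cube. Letting $\delta$ tend to zero slowly gives $M_h$, which is properly embedded by Lemma 4.1.

Now fix $h$. Along any divergent sequence, $u$ subconverges to a small solution of $(\Delta-1)u+E(u)=0$ on a vertical plane, and the only small solution is zero. Hence $\nu\to0$ and $q\to-1$ at infinity on $M_h$.

Let $\rho=(1+d^2)^{1/2}$, where $d$ is the ambient distance to a point. The gradient and Laplacian of $\rho$ on $M_h$ are bounded. So for small $\epsilon>0$ we have $Le^{-\epsilon\rho}\le0$ outside a compact set. By (\ref{mp}), every bounded Jacobi field is $O(e^{-\epsilon\rho})$, and by elliptic estimates so is its gradient.

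Outside a compact set, $M_h$ is covered by finitely many $C^1$-bounded graphs over parts of vertical planes, so it has quadratic area growth. Thus bounded Jacobi fields are in $L^2$. Applying the decay to $\nu$ and using (\ref{basic}), we get $\int|K|<\infty$.
\end{proof}

\section{The relationship between $\Ind(M_h)$ and a Green's function}

Regard the $\chi_i$ as functions on $M_h$, and put
\[ U_i=\{\chi_i>0\},\qquad \chi=\sum_i\chi_i,\qquad P=-L+\chi . \]
Let $d_{ij}$ be the distance between $U_i$ and $U_j$ in $\HH^2\times\RR$. The cores converge to those of the $S_i^0$. So on $U_i$ the function $\nu$ is bounded away from zero and has a constant sign $\sigma_i$.

The upward normal of a Scherk graph points into the polygon along a $+$ wall, and out of it along a $-$ wall. This gives the following rule:
\begin{equation}\label{sign}
\parbox{0.8\textwidth}{if $D_i$ and $D_j$ are paired along $e$, then $\sigma_i=-\sigma_j$ when they lie on the same side of $e$, and $\sigma_i=\sigma_j$ when they lie on opposite sides.}
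\end{equation}

\begin{lemma}
There are $\eta>0$ and $R_0$ such that, for large $h$,
\[ \langle P\phi,\phi\rangle\ \ge\ \eta\int_{M_h}\phi^2+\frac45\int_{M'}\phi^2\qquad(\phi\in H^1(M_h)), \]
where $M'$ is the complement of the $R_0$-cores.
\end{lemma}

\begin{proof}
By Lemma 3.4(c), choose $\eta\le1/20$ with $-L+\chi_i\ge3\eta$ on each $S_i^0$. Take functions with $\zeta_0^2+\dots+\zeta_m^2=1$ and $|\nabla\zeta_i|\le C/R$. For $i\ge1$, let $\zeta_i$ equal $1$ on the $i$th $R$-core and be supported in the $2R$-core.

Fix $R$ so large that $\sum|\nabla\zeta_i|^2\le\eta$ and, for large $h$, $q\le-9/10$ on the support of $\zeta_0$. For large $h$ we then have
\begin{align*}
\langle P\phi,\phi\rangle&=\sum_{i=0}^m\langle P(\zeta_i\phi),\zeta_i\phi\rangle-\sum_{i=0}^m\int|\nabla\zeta_i|^2\phi^2\\
&\ge2\eta\int(1-\zeta_0^2)\phi^2+\frac9{10}\int\zeta_0^2\phi^2-\eta\int\phi^2 .
\end{align*}
This gives the claim with $R_0=2R$.
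\end{proof}

So $P$ is invertible on $L^2$, and it has a positive symmetric Green's function $G(x,y)$. Put $d\mu=\chi|\nu|\,dA$, and for $a\in L^2(\mu)$ define
\[ \mathcal{E}(a)=\frac12\sum_{i,j}\sigma_i\sigma_j\int_{U_i}\int_{U_j}G(x,y)\big(a(x)-a(y)\big)^2\,d\mu(y)\,d\mu(x). \]

\begin{lemma}
The index of $\mathcal E$ is $\Ind(M_h)$, and its nullity is the dimension of the $L^2$ kernel of $L$.
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle (see \cite{RS}). The form of $-L=P-\chi$ is congruent to $1-P^{-1/2}\chi P^{-1/2}$. The compact operators $P^{-1/2}\chi P^{-1/2}$ and $\mathcal K=\chi^{1/2}P^{-1}\chi^{1/2}$ have the same nonzero eigenvalues, with multiplicity. So $-L$ has the index and nullity of $1-\mathcal K$ on $L^2(\bigcup U_i)$.

Every element of this space can be written uniquely as $f=\chi^{1/2}\nu a$ with $a\in L^2(\mu)$. Since $\nu\in L^2$ and $P\nu=\chi\nu$, we have $\nu=P^{-1}(\chi\nu)$. Expanding the square in $\mathcal E$ now gives
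\[ \mathcal E(a)=\int\chi\nu^2a^2-\langle P^{-1}(\chi\nu a),\chi\nu a\rangle=\langle(1-\mathcal K)f,f\rangle. \qedhere \]
\end{proof}

We call $i$ and $j$ {\em linked} if for every $\epsilon>0$ there is $R$ with the following property for all large $h$. The surface $M_h$ contains a horizontal graph, of $C^2$ norm less than $\epsilon$, over a rectangle $[0,\ell]\times[-4\pi,4\pi]$ placed isometrically in a vertical plane. Here $1\le\ell\le d_{ij}+R$, and the two ends of this band are within intrinsic distance $R$ of $U_i$ and $U_j$ respectively.

If $D_i$ and $D_j$ are paired and $d_{ij}\le C|t_i-t_j|$, then $i$ and $j$ are linked. Indeed, both cores are at bounded distance from the plane of their common wall. We take the band along the straight segment between them in this plane, shortened by a large fixed amount at both ends.

\begin{lemma}
For large $h$, $x\in U_i$ and $y\in U_j$, we have:
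\begin{itemize}
\item[(a)] $G(x,y)\ge c$ if $i=j$;
\item[(b)] $G(x,y)\le C\exp(-\frac78d_{ij})$ if $i\neq j$;
\item[(c)] $G(x,y)\ge c\exp(-\frac98d_{ij})$ if $i$ and $j$ are linked.
\end{itemize}
\end{lemma}

\begin{proof}
Compare $G$ with the Dirichlet Green's function of a small ball and apply Harnack's inequality. This bounds $G$ from below at any bounded intrinsic distance, and proves (a).

For (b) we use Agmon's method \cite{Ag}. Measure the length of paths in $M_h$ without counting the parts inside the $R_0$-cores. Let $F$ be $7/8$ times the resulting distance from $U_i$, truncated at a high level. Then $|\nabla F|^2\le49/64<4/5$, and $\nabla F=0$ on the cores. Also $F\ge\frac78d_{ij}-C$ on $U_j$. By Lemma 5.1,
\[ \langle e^FPe^{-F}\phi,\phi\rangle=\langle P\phi,\phi\rangle-\int|\nabla F|^2\phi^2\ge\eta\int\phi^2 . \]
Hence $\|e^FP^{-1}e^{-F}\|\le1/\eta$. This bounds the integral of $G$ over $U_i\times U_j$ as required, and Harnack's inequality gives the pointwise bound.

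For (c), use coordinates $(\tau,z)\in[0,\ell]\times[-4\pi,4\pi]$ on the band, and put $\psi=e^{-9\tau/8}\cos^2(z/8)$. In the flat metric,
\[ (\Delta-1)\psi=e^{-9\tau/8}\Big(\tfrac{15}{64}\cos^2\tfrac z8+\tfrac1{32}\sin^2\tfrac z8\Big)\ge\tfrac1{32}\,e^{-9\tau/8}. \]
For a small fixed $\epsilon$, the band misses the support of $\chi$, and $P(\psi-e^{-9\ell/8})\le0$ on it. The function $\psi-e^{-9\ell/8}$ is nonpositive on three sides of the band. On the fourth side, $\tau=0$, it is at most $1$, while $G(x,\cdot)\ge c$.

The potential of $P$ is positive on the band, so the maximum principle gives $G(x,\cdot)\ge c(\psi-e^{-9\ell/8})$ there. Evaluate this at $(\ell-1,0)$ and apply Harnack's inequality.
\end{proof}

\begin{proposition}
Suppose that $\{1,\dots,m\}$ is divided into classes $\mathcal C_0,\dots,\mathcal C_I$, with $\sigma_i=(-1)^p$ for $i\in\mathcal C_p$. Suppose that the following hold, with the distances taken up to bounded errors:
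\begin{itemize}
\item[(i)] each class is connected by links with $d_{ij}\le7h$;
\item[(ii)] any two consecutive classes are joined by a link with $d_{ij}\le10h$;
\item[(iii)] if $i$ and $j$ are in different classes, then $d_{ij}\ge10h$, and $d_{ij}\ge20h$ when $\sigma_i=\sigma_j$.
\end{itemize}
Then for large $h$ we have $\Ind(M_h)=I$, and the $L^2$ kernel of $L$ is spanned by $\nu$.
\end{proposition}

\begin{proof}
First let $a$ have $\mu$-mean zero on $\bigcup_{i\in\mathcal C_p}U_i$ for each $p$. By Lemma 5.3(a), the terms of $\mathcal E$ with $i=j$ control the variance of $a$ on each $U_i$. By Lemma 5.3(c), the links in (i) control the differences between the means of $a$ within a class. The negative terms are bounded by Lemma 5.3(b) and (iii). Together these give
\[ \mathcal E(a)\ge\big(c\,e^{-63h/8}-C\,e^{-70h/8}\big)\int a^2\,d\mu . \]
So $\mathcal E$ is positive definite on a subspace of codimension $I+1$. Its index and nullity therefore add up to at most $I+1$.

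Next let $a$ take a constant value $a_p$ on each class. The terms within a class vanish, and (ii) and (iii) give
\[ \mathcal E(a)\le\big(-c\,e^{-90h/8}+C\,e^{-140h/8}\big)\sum_{p=1}^I(a_p-a_{p-1})^2 . \]
So the index is at least $I$. The constants lie in the kernel of $\mathcal E$, and Lemma 5.2 completes the proof.
\end{proof}

\section{Examples of every topology and index}

\begin{theorem}
Let $g\ge0$, $n\ge1$ and $I\ge0$ be integers. A complete, connected, properly embedded minimal surface in $\HH^2\times\RR$ with finite total curvature, genus $g$, $n$ ends and index $I$ exists if and only if $I\ge1$ or $(g,n)=(0,1)$. It can be chosen so that its only bounded Jacobi fields are the multiples of $\nu$.
\end{theorem}

The case $I=0$ follows from Proposition 2.1, Lemma 3.1 and Lemma 3.4. For $I\ge1$, Propositions 4.1 and 5.1 reduce the proof to finding suitable stacks, which we now do.

To check (S4) we use the following observation. Say that a geodesic {\em avoids} a polygon if both of its endpoints lie in one open arc between consecutive vertices. Their closures in the closed disk are then disjoint. So their distance has a positive lower bound, which persists under small motions of the vertices and endpoints.

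\medskip\noindent{\bf Three layers of genus $g\ge1$.}
Put $k=g+1$. Let $P_0$ be a regular polygon with $2k$ sides, and choose four distinct vertices $v_0^+$, $a^+$, $c^-$ and $v$.

Apply Lemma 3.2 $n$ times. At step $j$, replace $v_{j-1}^+$ by three nearby vertices $v_j^-,w_j,v_j^+$, with $v_j^-$ and $v_j^+$ on opposite sides of $v_{j-1}^+$. This gives admissible polygons $P_1,\dots,P_n$. Put $\mathsf B=P_n$. We call its odd sides $v_j^-w_j$ {\em short} and its other $k$ odd sides {\em long}. Taking the splittings small enough, we define two more admissible polygons.

\begin{itemize}
\item Delete $w_n$ and $v_n^+$ from $\mathsf B$. The result is close to $P_{n-1}$ and has $\Theta<0$. Moving $c^-$ slightly toward its odd neighbor, to a point $c^+$, makes $\Theta>0$. So Lemma 3.2 gives an admissible polygon $\mathsf C$, in which $c^-$ is replaced by $c^-,w_{\mathsf C},c^+$.
\item Replace $v_0^+$ by $v_n^+$ in $P_0$. The result is close to $P_0$ and has $\Theta>0$. Moving $a^+$ slightly toward its even neighbor, to a point $a^-$, makes $\Theta<0$. So Lemma 3.2 gives an admissible polygon $\mathsf A$, in which $a^+$ is replaced by $a^-,w_{\mathsf A},a^+$.
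\end{itemize}

Give the sign $+$ to the even sides of $\mathsf B$ and to the odd sides of $\mathsf A$ and $\mathsf C$. Place $\mathsf A,\mathsf B,\mathsf C$ at heights $-10h,0,10h$. Pair $\mathsf A$ with $\mathsf B$ along the $k$ long odd sides. Pair $\mathsf B$ with $\mathsf C$ along the $k+n-1$ even sides of $\mathsf B$ other than $w_nv_n^+$. The movable vertices are $w_{\mathsf A}$, $w_n$ and $c^+$.

The walls that pass the level of another polygon lie over the following sides:
\begin{itemize}
\item the $+$ side $a^-w_{\mathsf A}$ of $\mathsf A$, which avoids $\mathsf B$ and $\mathsf C$;
\item the $-$ side $w_{\mathsf C}c^+$ of $\mathsf C$, which avoids $\mathsf A$ and $\mathsf B$;
\item the $+$ side $w_nv_n^+$ of $\mathsf B$, which avoids $\mathsf C$;
\item the short $-$ sides of $\mathsf B$, which avoid $\mathsf A$.
\end{itemize}
Thus we have a stack.

For each $j<n$, the two copies of $v_j^-w_j$ in $\mathsf B$ and $\mathsf C$ form a cycle of free sides. All other free sides form one more cycle. It goes once around $P_0$, using sides of $\mathsf A$ along the even sides of $P_0$ and sides of $\mathsf C$ along the odd ones, and it closes up through $v_n^-w_n$ and $w_nv_n^+$. By (\ref{top}) there are $n$ ends, and the Euler characteristic is $3-(2k+n-1)=2-2g-n$. So the genus is $g$.

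By (\ref{sign}), $\mathsf A$ and $\mathsf C$ have the same sign $\sigma$, opposite to that of $\mathsf B$.

\medskip\noindent{\bf Index one in genus $g\ge1$.}
We now modify this stack so that $\mathsf A$ and $\mathsf C$ fall into one class. The point $v$ is a vertex of all three polygons. Use the upper half-plane model, with $v=0$ and all other vertices finite. Arrange that the odd side of $\mathsf B$ at $v$ is $e=(0,p)$ and the even side is $e'=(p',0)$, where $p'<0<p$.

Put $r_1=\exp(-6h)$ and $r_2=\exp(-10h)$. Move the vertex $0$ of $\mathsf A$ to $-2r_1$, and the vertex $0$ of $\mathsf C$ to $2r_1$. Remove the two pairs along $e$ and $e'$, and insert four quadrilaterals:
\[
\begin{array}{c|c|c|c|c}
 &\text{height}&\text{vertices}&\text{paired $-$ side}&\text{paired $+$ side}\\ \hline
\mathsf A_1&-8h&-2r_1,\ -r_1,\ -2r_2,\ p&(-2r_1,p)&(-2r_2,p)\\
\mathsf A_2&-3h&-2r_2,\ -r_2,\ 0,\ p&(-2r_2,p)&(0,p)\\
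\mathsf C_2&3h&p',\ 0,\ r_2,\ 2r_2&(p',0)&(p',2r_2)\\
\mathsf C_1&8h&p',\ 2r_2,\ r_1,\ 2r_1&(p',2r_2)&(p',2r_1)
\end{array}
\]
The listed sides pair consecutive members of the sequence $\mathsf A,\mathsf A_1,\mathsf A_2,\mathsf B,\mathsf C_2,\mathsf C_1,\mathsf C$.

After division by $r_j$, the polygons $\mathsf A_j$ and $\mathsf C_j$ converge to the squares with vertices $-2,-1,0,\infty$ and $\infty,0,1,2$. Their movable vertices are $-r_j$ and $r_j$. Each is inserted into a seam along two adjacent sides, like a wedge, so the topology does not change.

Let us check (S4). The new paired walls pass no level. Consider a new free side, and the interval with the same center as its two endpoints and $3/2$ times the length. By the table, no polygon whose level this wall passes has a vertex in that interval. This gives a lower bound for the distance which is independent of scale.

The quadrilaterals $\mathsf A_j$ converge to $\bar e$ in the closed disk. The old walls that pass their levels lie over odd sides of $\mathsf B$ other than $e$, over $a^-w_{\mathsf A}$, or over $w_{\mathsf C}c^+$. The closures of all these geodesics are disjoint from $\bar e$. The same argument applies to $\mathsf C_j$, with $e'$ and the even sides. All these separations persist for small $s$, so we again have a stack.

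By (\ref{sign}), the six polygons other than $\mathsf B$ have the same sign $\sigma$. We take them as the class $\mathcal C_1$, and put $\mathcal C_0=\{\mathsf B\}$.

All the cores are at bounded distance from the vertical plane over the imaginary axis. In the Euclidean coordinates $(-\log\mathrm{Im}\,z,\ t)$ of this plane, their positions are, up to bounded errors,
\[ \mathsf B:(0,0),\quad \mathsf A,\mathsf C:(0,\mp10h),\quad \mathsf A_1,\mathsf C_1:(6h,\mp8h),\quad \mathsf A_2,\mathsf C_2:(10h,\mp3h). \]
The distances from $\mathsf B$ are $10h$, $10h$ and $\sqrt{109}\,h$, which gives (iii). Since $k+n-1\ge2$, the polygons $\mathsf B$ and $\mathsf C$ are still paired, which gives (ii).

The successive distances in the chain $\mathsf A,\mathsf A_1,\mathsf A_2,\mathsf C_2,\mathsf C_1,\mathsf C$ are
\[ \sqrt{40}\,h,\quad\sqrt{41}\,h,\quad 6h,\quad\sqrt{41}\,h,\quad\sqrt{40}\,h, \]
all less than $7h$. Every step except the middle one is a pair, hence a link.

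For the middle step, take the segment of $e$ of length $8\pi$ centered at the point nearest to $z=ir_2$. It lies far out in the cusp of $\mathsf B$, where $e$ and $e'$ are exponentially close. By Lemma 3.3, the wall over $e$, the cusp of the graph over $\mathsf B$ and the wall over $e'$ together form a single horizontal graph above this segment. For large fixed $T$ and large $h$, this graph is as small as we wish on $|t|\le3h-T$. So $\mathsf A_2$ and $\mathsf C_2$ are linked, and (i) holds.

By Proposition 5.1, the resulting surface has index one.

\medskip\noindent{\bf Genus zero.}
For $n\ge2$, let $P_0$ be a regular polygon with $2n$ sides. Split one vertex to get $\mathsf B=P_1$, define $\mathsf C$ as before, and omit $\mathsf A$. Pair $\mathsf B$ and $\mathsf C$, at heights $0$ and $10h$, along their $n$ common even sides. Conditions (S1)--(S4) hold as above.

There is one cycle of free sides for each odd side of $P_0$, and the Euler characteristic is $2-n$. So the surface has $n$ ends and genus zero. Proposition 5.1, with the classes $\{\mathsf B\}$ and $\{\mathsf C\}$, gives index one.

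For $n=1$, we start from a single square $\mathsf C$ at height $10h$, which gives a disk of index zero. We name three consecutive vertices $c^-,w_{\mathsf C},c^+$, with $c^-w_{\mathsf C}$ a $+$ side and $c^+$ movable.

\medskip\noindent{\bf Raising the index.}
In every stack above, $\mathsf C$ is the top polygon. Its $+$ side $c^-w_{\mathsf C}$ and its $-$ side $w_{\mathsf C}c^+$ are free. No vertex other than these three lies on the arc from $c^-$ through $w_{\mathsf C}$ to $c^+$.

Put $x_{-1}=c^-$, $x_0=w_{\mathsf C}$ and $y_0=c^+$. Given $l\ge1$, choose points
\[ x_{-1}<x_0<x_1<\dots<x_l<y_l<\dots<y_1<y_0 \]
on this arc so that each quadrilateral $\mathsf E_j$ with vertices $x_{j-2},x_{j-1},x_j,y_j$ is a square. To do so, choose $y_j$ first and then solve $\Theta=0$ for $x_j$.

Place $\mathsf E_j$ at height $10(j+1)h$. Pair its $-$ side $x_{j-2}x_{j-1}$ with the same side of $\mathsf E_{j-1}$, where $\mathsf E_0=\mathsf C$. Its movable vertex is $y_j$.

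The free $-$ side $x_jy_j$ has a fixed neighborhood containing no vertex of a lower polygon. The free $+$ side $x_{j-2}y_j$ avoids all higher squares. The remaining free $+$ sides of the old stack have their endpoints outside a fixed neighborhood of the arc $[x_{-1},y_1]$, so they avoid every $\mathsf E_j$ with $j\ge1$. Thus (S4) holds. Attaching a disk along one side does not change the topology.

By (\ref{sign}), the signs $\sigma$ alternate along $\mathsf C,\mathsf E_1,\dots,\mathsf E_l$. Let each new square be a class by itself. Condition (ii) holds because consecutive polygons in this sequence are paired at distance $10h+O(1)$. Condition (iii) follows from the heights. So Proposition 5.1 shows that the index increases by exactly $l$.

This gives every $I\ge1$ for every $(g,n)$. The statement about Jacobi fields follows from Propositions 4.1 and 5.1, and Theorem 6.1 is proved. \qed

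\begin{thebibliography}{MMR}

\bibitem[Ag]{Ag} S. Agmon, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[BS]{BS} P. B\'erard and R. Sa Earp, {\em Minimal hypersurfaces in $\HH^n\times\RR$, total curvature and index}, arXiv:0808.3838.

\bibitem[CaM]{CaM} J. Castro-Infantes and J. M. Manzano, {\em Genus one minimal $k$-noids and saddle towers in $\HH^2\times\RR$}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[CM]{CM} O. Chodosh and D. Maximo, {\em On the topology and index of minimal surfaces II}, J. Differential Geom. 123 (2023).

\bibitem[Cho]{Cho} J. Choe, {\em Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. 109 (1990).

\bibitem[CR]{CR} P. Collin and H. Rosenberg, {\em Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. 172 (2010).

\bibitem[Co]{Co} B. Coskunuzer, {\em Minimal surfaces with arbitrary topology in $\HH^2\times\RR$}, arXiv:1404.0214.

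\bibitem[FC]{FC} D. Fischer-Colbrie, {\em On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985).

\bibitem[GNY]{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, {\em Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004).

\bibitem[HR]{HR} L. Hauswirth and H. Rosenberg, {\em Minimal surfaces of finite total curvature in $\HH\times\RR$}, Mat. Contemp. 31 (2006).

\bibitem[LiR]{LiR} L. L. de Lima and W. Rossman, {\em On the index of constant mean curvature 1 surfaces in hyperbolic space}, arXiv:0806.4666.

\bibitem[LR]{LR} F. J. L\'opez and A. Ros, {\em Complete minimal surfaces with index one and stable constant mean curvature surfaces}, Comment. Math. Helv. 64 (1989).

\bibitem[MaR]{MaR} J. M. Manzano and M. M. Rodr\'{\i}guez, {\em On complete constant mean curvature vertical multigraphs in $\mathbb{E}(\kappa,\tau)$}, J. Geom. Anal. 25 (2015).

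\bibitem[MMR]{MMR} F. Mart\'{\i}n, R. Mazzeo and M. M. Rodr\'{\i}guez, {\em Minimal surfaces with positive genus and finite total curvature in $\HH^2\times\RR$}, Geom. Topol. 18 (2014).

\bibitem[MoR]{MoR} F. Morabito and M. M. Rodr\'{\i}guez, {\em Saddle towers and minimal $k$-noids in $\HH^2\times\RR$}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[P]{P} J. Pyo, {\em New complete embedded minimal surfaces in $\HH^2\times\RR$}, Ann. Global Anal. Geom. 40 (2011).

\bibitem[PR]{PR} J. Pyo and M. M. Rodr\'{\i}guez, {\em Simply-connected minimal surfaces with finite total curvature in $\HH^2\times\RR$}, arXiv:1210.1099.

\bibitem[RS]{RS} M. Reed and B. Simon, {\em Methods of modern mathematical physics IV}, Academic Press, 1978.

\bibitem[R]{R} A. Ros, {\em One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006).

\bibitem[RST]{RST} H. Rosenberg, R. Souam and E. Toubiana, {\em General curvature estimates for stable $H$-surfaces in 3-manifolds and applications}, J. Differential Geom. 84 (2010).

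\end{thebibliography}

\end{document}
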